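\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vd}{V_{\rm d}}
\newcommand{\Ua}{U_{\rm a}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large The exit problem from a smooth domain\\ for a L\'evy process without scaling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
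\vskip6mm

\begin{abstract}
Let $X$ be an isotropic L\'evy process in $\R^d$, let $h$ be its Pruitt function and put $V=h^{-1/2}$. We prove that the exit time $\tau$ from the centred ball of radius $R$ satisfies
$$(*)\qquad E_x\tau\,\asymp\, V(R-|x|)\,V(R),$$
with constants that depend on $d$ alone. Bogdan, Grzywny and Ryznar obtained $(*)$ under a Harnack-type hypothesis on the ladder height renewal function. We show that this hypothesis can fail and that it is not needed. The estimate extends to $C^{1,\rm Dini}$ domains, and to all symmetric processes whose characteristics are comparable to isotropic ones. It comes with sharp bounds for the survival probability and a Hopf lemma. These results follow from a comparison of the domain with its tangent half-space that is valid for every L\'evy process.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a non-constant L\'evy process in $\R^d$, $d\geq2$, with Gaussian covariance matrix $A$, L\'evy measure $\nu$ and characteristic exponent $\psi$. We write $P_x$ and $E_x$ for the process started at $x$, omitting the subscript when $x=0$, so that $Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. For an open set $D$ let
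$$\tau_D=\inf\{t\geq0: X_t\notin D\},\qquad \de(x)={\rm dist}(x,\R^d\setminus D).$$
Put
$$h(r)=\frac{\tr A}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy),\qquad V(r)=\frac1{\sqrt{h(r)}}.$$
The function $V$ is non-decreasing, and $V(\lambda r)\leq\lambda V(r)$ for $\lambda\geq1$. We are concerned with the estimate
\begin{equation}\label{mean}
E_x\tau_D\,\asymp\, V(\de(x))\,V(R)\qquad(x\in D)
\end{equation}
for a smooth bounded domain of size $R$. Here $\asymp$ says that the ratio of the two sides lies between two positive constants. In analytic terms, (\ref{mean}) gives the exact boundary decay in the Dirichlet problem for the generator of $X$.

For isotropic stable processes in a ball, (\ref{mean}) is contained in Getoor's formula \cite{Ge}. For an interval it is known for all symmetric processes with unbounded exponent \cite{GR,BGR}; see \cite{Grz} for non-symmetric ones. In higher dimensions the curvature of the boundary is the obstacle. Bogdan, Grzywny and Ryznar \cite{BGR} proved (\ref{mean}) for isotropic processes in balls, and for unimodal ones in $C^{1,1}$ sets, by constructing barriers from the ladder height renewal function $V_0$ of one coordinate. Their construction requires that for every $r>0$ there is $H_r<\infty$ with
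$${\rm (H)}\qquad V_0(z)-V_0(y)\leq H_r\,V_0'(x)\,(z-y)\qquad(0<x\leq y\leq z\leq5x\leq5r),$$
and their constants depend on $H_r$. Condition (H) has been verified under scaling assumptions or under structural assumptions on the process; see \cite{BGR,CKK}. Whether (\ref{mean}) holds for every isotropic process was left undecided by \cite{BGR}. As far as we know it has remained so, even for balls.

Analytic work on this boundary behaviour also restricts the order of the operator. It covers stable operators \cite{RS,DRSV}, including under Dini-type conditions on the boundary \cite{Gru}. It also covers kernels comparable to that of the fractional Laplacian \cite{RW}, isotropic kernels with weak scaling \cite{KKLL}, and the logarithmic Laplacian \cite{HLS}. Our purpose is to prove (\ref{mean}) with no such restriction.

Let $R>0$ and let $\om:(0,1]\to(0,1]$ be non-decreasing. We say that $D$ is of {\it class $(\om,R)$} if each $x\in D$ has a nearest boundary point $z$ such that, with $\theta=(x-z)/\de(x)$ and for $0<|y|\leq R$,
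\begin{equation}\label{geo}
\begin{aligned}
\theta\cdot y>|y|\,\om(|y|/R)&\ \Longrightarrow\ z+y\in D,\\
\theta\cdot y<-|y|\,\om(|y|/R)&\ \Longrightarrow\ z+y\notin D.
\end{aligned}
\end{equation}
A ball of radius $R$ is of this class with $\om(u)=u/2$. A bounded $C^{1,\rm Dini}$ domain is of this class for some $R$ and some $\om$ with $\int_0^1\om(u)u^{-1}du<\infty$.

Let $\bar\nu$ be the average of $\nu$ over the orthogonal group. We consider three conditions, in which $\La\geq1$ and $0<\al\leq2$ are constants.
\begin{itemize}
\item[(C1)] $X$ is isotropic, that is, its law is invariant under orthogonal maps.
\item[(C2)] $\nu\leq\La\bar\nu$, and $\tr A\leq\La\,\theta\cdot A\theta$ for all unit vectors $\theta$.
\item[(C3)] $|\psi(\xi')|\leq\La\,(|\xi'|/|\xi|)^\al\re\psi(\xi)$ whenever $0<|\xi'|\leq|\xi|$.
\end{itemize}
Put $\chi(\ep)=\ep$ in cases (C1) and (C2). In case (C3) let $\chi(\ep)$ be $\ep$, $\ep\log(e/\ep)$ or $\ep^\al$ according as $\al>1$, $\al=1$ or $\al<1$.

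\begin{theorem}\label{thm1}
Let $X$ be symmetric and satisfy one of {\rm (C1)} to {\rm (C3)}. Let $D$ be of class $(\om,R)$, where
\begin{equation}\label{dini}
\int_0^1\chi(\om(u))\,\frac{du}u<\infty.
\end{equation}
Then there is $c>0$ such that
\begin{equation}\label{surv}
P_x[\tau_D>t]\,\asymp\,1\wedge\frac{V(\de(x))}{\sqrt t}\qquad\big(x\in D,\ 0<t\leq c\,V(R)^2\big).
\end{equation}
If moreover ${\rm diam}\,D\leq MR$ with $M\geq1$, then (\ref{mean}) holds. The constants depend only on $d$ and $\om$, and on $\La$, $\al$ and $M$ where these occur. In particular, for isotropic processes in balls they depend only on $d$.
\end{theorem}

The lower bounds use only the first line of (\ref{geo}), and the upper bounds only the second.

\begin{rem}
The first requirement of (C2) holds if $\nu(dy)=k(y)\nu_0(dy)$, where $\nu_0$ is any isotropic L\'evy measure and $k$ is measurable and lies between two positive constants. The measure $\nu_0$ may be singular, lacunary or of order zero. It may also be finite, so (\ref{mean}) gives the mean number of steps that an isotropic random walk needs to leave $D$, with no moment assumption. In Appendix (B) we exhibit an isotropic process for which (H) is false.

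Condition (C3) allows $\nu$ to be singular in the angular variable. For operators of a fixed order it overlaps with the analytic work cited above, and we claim no novelty for that special case.
\end{rem}

\begin{rem}
In cases (C1) and (C2) the Dini condition (\ref{dini}) cannot be relaxed. Indeed Brownian motion satisfies both, and the classical Hopf lemma fails in convex domains that are not Dini \cite{W,AN}.
\end{rem}

Theorem \ref{thm1} is deduced from a comparison that needs no assumption on $X$. Fix a unit vector $\theta$ and $q>0$, and let $\eq$ be an exponential time of rate $q$ independent of $X$. Put
$$V_q^\theta(a)=P[\,\theta\cdot X_t\geq-a\ \mbox{ for all }t<\eq\,],\qquad
\mu(dy)=\int_0^\infty e^{-qt}P[X_t\in dy]\,\frac{dt}t,$$
and, for $0<a\leq\infty$ and $s>0$,
\begin{equation}\label{m}
m(a,s)=\int e^{-|\theta\cdot y|/a}\Big(1\wedge\frac{|y|^2}{s^2}\Big)\mu(dy).
\end{equation}
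Thus $m(a,s)$ measures the tendency of $X$ to be displaced by $s$ while being displaced by only $a$ in the direction $\theta$.

\begin{theorem}\label{thm2}
There is $C_0=C_0(d)$ such that the following holds for every L\'evy process. Let $r>0$, and let $\phi$ be non-decreasing on $(0,r]$ with $0<\phi(s)\leq s/8$. Put $r_k=2^{-k}r$ and
$$\Sigma=m(\infty,r)+\sum_{k=0}^\infty m\big(2\phi(r_k),r_k\big).$$
Let $D$ be open and let $x=\de\theta$ with $0<\de\leq r/4$.

{\rm (i)} If $D$ contains every $y$ with $0<|y|\leq r$ and $\theta\cdot y>\phi(|y|)$, then
$$P_x[\tau_D>\eq]\geq(1-C_0\Sigma)\,V_q^\theta(\de/2).$$

{\rm (ii)} If $D$ contains no $y$ with $0<|y|\leq r$ and $\theta\cdot y<-\phi(|y|)$, then
$$P_x[\tau_D>\eq]\leq e^{C_0\Sigma}\,V_q^\theta(2\de).$$
\end{theorem}

We do not claim that finiteness of $\Sigma$ is necessary for such a comparison. For a non-symmetric process the rate of decay depends on the normal direction, and Theorem \ref{thm2} gives it in the following form. Put $\psi^*(u)=\sup_{|\xi|\leq u}|\psi(\xi)|$.

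\begin{proposition}\label{prop1}
Let $X$, symmetric or not, satisfy {\rm (C3)}, and let $D$ be as in Theorem \ref{thm1}. There are $c,K>0$, depending only on $d,\om,\La,\al$, such that for $q\geq K\psi^*(1/R)$ and $0<\de(x)\leq cR$, with $\theta$ as in (\ref{geo}),
$$\tfrac14V_q^\theta(\de(x))\leq P_x[\tau_D>\eq]\leq4V_q^\theta(\de(x)).$$
\end{proposition}

Theorem \ref{thm1} has the following consequences for the Dirichlet problem. The second is a Hopf lemma.

\begin{corollary}\label{cor1}
Let $X$ and $D$ be as in Theorem \ref{thm1}, with $D$ bounded.

{\rm (i)} For bounded Borel $f$, the function $u(x)=E_x\int_0^{\tau_D}f(X_t)dt$ satisfies $|u|\leq C\|f\|_\infty V(R)V(\de(\cdot))$ in $D$. If $f=1$, then $|u(x)-u(y)|\leq CV(R)V(|x-y|)$ for all distinct $x,y\in\R^d$.

{\rm (ii)} Suppose $V(0+)=0$. Let $u\geq0$ be a Borel function on $D$ that is bounded away from zero on compact sets and satisfies $u(x)\geq E_x[u(X_t);t<\tau_D]$ for all $t>0$. Then $\inf_{x\in D}u(x)/V(\de(x))>0$.
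\end{corollary}

\begin{proof}
The first bound in (i) is immediate from (\ref{mean}). For the second, run the process from $x$ and from $y$ with the same increments. When the first of the two leaves $D$, the other is within $|x-y|$ of the complement, and (\ref{mean}) applies to it.

For (ii), fix $t$ such that (\ref{surv}) applies at time $2t$. Then $P_x[\tau_D>2t]\geq c_1P_x[\tau_D>t]$ on $D$ for some $c_1>0$. There is also a compact $F\subset D$ outside which $P_y[\tau_D>t]\leq c_1/2$. By the Markov property,
$$P_x[\tau_D>t,\,X_t\in F]\geq\tfrac12c_1P_x[\tau_D>t]\geq c_2V(\de(x)).$$
Hence $u(x)\geq c_2V(\de(x))\inf_Fu$.
\end{proof}

The method comes from Uchiyama's treatment \cite{U} of the two-sided exit problem on $\mathbb Z$. There the descending ladder renewal function $\Vd(x)$ is written, by optional stopping, as a sum of contributions of paths. Spitzer's factorization of the Green function of the half-line bounds the time spent in $[0,R]$ by $\Vd(x)\Ua(R)$, where $\Ua$ is the ascending renewal function \cite[Lemma 2.1]{U}. The factor $\Ua$ is then cancelled, and paths with a large overshoot are seen to carry a small fraction of $\Vd(x)$, uniformly in $x$ \cite[Lemmas 3.4 and 5.2]{U}.

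We apply this scheme in a half-space, the exceptional paths being those that enter the gap between the half-space and $D$. The renewal functions are never differentiated, which is why (H) disappears. What has to be added is a bound on the lateral spread of the two Wiener--Hopf factors (Lemma \ref{spread}), and an estimate of $m$ that uses no scaling (Lemma \ref{C2}). The relation between Dini conditions and paths that avoid such a gap is familiar from excursion theory and minimal thinness \cite{Bu,KSV}. Bounding an exit probability by a mean exit time through Dynkin's formula, as we do in Lemma \ref{outer}, is a device used in \cite{BGR}.

Section 2 contains the facts we need about random walks in a half-space. Theorem \ref{thm2} is proved in Section 3, and Theorem \ref{thm1} and Proposition \ref{prop1} in Section 4.

\section{Preliminaries}

Fix $\theta$ and write $y_1=\theta\cdot y$, $y'=y-y_1\theta$ and $H=\{y:y_1\geq0\}$. In this section and the next, constants depend only on $d$.

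Let $p$ be a Borel measure on $\R^d$ of total mass $|p|<1$. Let $S_0,\ldots,S_\zeta$ be the random walk with defective step law $p$, which is killed with probability $1-|p|$ at each step. Put
$$\pi_x(F)=P_x[S_0,\ldots,S_\zeta\in F],\qquad \mu_p=\sum_{k\geq1}p^{*k}/k.$$
For $S_0=0$, let $f_-$ be the defective law of the first position in $H^c$. Let $f_+$ be that of the first position in $H$ after time zero. Put $\kappa_\pm=1-|f_\pm|>0$ and define the probability measures
$$\cV=\kappa_-\sum_{n\geq0}f_-^{*n},\qquad\cU=\kappa_+\sum_{n\geq0}f_+^{*n}.$$
Let $Z_-$ and $Z_+$ be independent with laws $\cV$ and $\cU$. Spitzer's formula for the Green function takes the form
\begin{equation}\label{green}
\begin{aligned}
G(x,B)&:=P_x[S_0,\ldots,S_\zeta\in H,\ S_\zeta\in B]\\
&\phantom{:}=P[x+Z_-\in H,\ x+Z_-+Z_+\in B],
\end{aligned}
\end{equation}
and the Spitzer--Baxter identities read
\begin{equation}\label{baxter}
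\sum_{k\geq1}f_-^{*k}/k=\mu_p|_{H^c},\qquad\sum_{k\geq1}f_+^{*k}/k=\mu_p|_H.
\end{equation}
These are classical (\cite[Sections 17--19]{S} for $d=1$, and \cite{GS}). A short proof is recalled in Appendix (A).

For $0\leq a\leq\infty$ put
$$\Vd(a)=\cV[\,|y_1|\leq a\,],\qquad\Ua(a)=\cU[\,|y_1|\leq a\,].$$
These are constant multiples of renewal functions, hence subadditive. By (\ref{green}), $\pi_x(H)=\Vd(x_1)$ for $x\in H$.

Up to and including Lemma \ref{outer}, $m(a,s)$ is defined by (\ref{m}) with $\mu_p$ in place of $\mu$. It is non-decreasing in $a$, and
\begin{equation}\label{doub}
m(a,s/\lambda)\leq\lambda^2m(a,s)\qquad(\lambda\geq1).
\end{equation}
Let $f$ be either of $f_\pm$. For $0<a\leq\infty$ put
$$k_a(\xi)=1-\int e^{i\xi\cdot y-|y_1|/a}f(dy),\qquad W(\xi)=\frac{k_a(\xi)}{k_a(0)}.$$
The function $e^{i\xi\cdot y-|y_1|/a}$ is multiplicative on $H$ and on $H^c$. By (\ref{baxter}), $\log|W(\xi)|$ is therefore the $\mu_p$-integral of $e^{-|y_1|/a}(1-\cos\xi\cdot y)$ over the corresponding half-space. Also $\re k_a(\xi)\geq k_a(0)$. Thus
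\begin{equation}\label{W}
\re W(\xi)\geq1,\qquad|W(\xi)|\leq e^{2m(a,s)}\qquad(|\xi|\leq1/s).
\end{equation}
For $f=f_-$ we have
\begin{equation}\label{lap}
\int e^{i\xi\cdot y-|y_1|/a}\,\cV(dy)=\frac{\kappa_-}{k_a(\xi)},\qquad
e^{-1}\Vd(a)\leq\frac{\kappa_-}{k_a(0)}\leq2\Vd(a),
\end{equation}
where the last inequality uses subadditivity and $\sum_{j\geq0}e^{-j}\leq2$. The same holds for $f_+$, $\kappa_+$, $\cU$ and $\Ua$.

Let $w_s(y)$ be the mean of $1-\cos\xi\cdot y$ over the ball $|\xi|\leq1/s$. There is $c_0>0$ such that
\begin{equation}\label{w}
w_s(y)\geq c_0\big(1\wedge|y|^2/s^2\big).
\end{equation}

\begin{lemma}\label{spread}
For $0<a\leq\infty$ and $s>0$,
\begin{align*}
\cV[\,|y_1|\leq a,\ |y|\geq s\,]&\leq C_1m(a,s)\Vd(a),\\
\cU[\,|y_1|\leq a,\ |y|\geq s\,]&\leq C_1m(a,s)\Ua(a).
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ have law proportional to $e^{-|y_1|/a}\cV(dy)$. By (\ref{lap}) its characteristic function is $1/W$. For $|\xi|\leq1/s$, (\ref{W}) gives
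$$E[1-\cos\xi\cdot Z]=1-\frac{\re W(\xi)}{|W(\xi)|^2}\leq1-e^{-4m(a,s)}\leq4m(a,s).$$
Averaging over $\xi$, we get $P[|Z|\geq s]\leq4m(a,s)/c_0$. By (\ref{lap}), the left side of the first inequality is at most $2e\Vd(a)P[|Z|\geq s]$. The proof for $\cU$ is the same.
\end{proof}

For $a=0$ the left side of the first inequality vanishes, because $f_-$ is carried by $\{y_1<0\}$.

\section{Proof of Theorem \ref{thm2}}

We first prove two lemmas for the killed walk, one for each half of the theorem.

\begin{lemma}\label{inner}
Let $0<a\leq\infty$, $0\leq x_1\leq a$ and $Q=\{y\in H:y_1\leq a,\ |y-x|\geq s\}$. Then
$$P_x[\,S\mbox{ stays in $H$ and visits }Q\,]\leq C\,m(2a,s)\,\Vd(x_1).$$
\end{lemma}

\begin{proof}
Put $\ep=C_1m(2a,s/4)$. By (\ref{doub}) it is enough to obtain the bound $16\ep\Vd(x_1)$. We may assume $\ep\leq1/2$, since the probability is at most $\Vd(x_1)$.

Let $Q^*=\{y:y_1\leq2a,\ |y-x|\geq s/2\}$. If $x+Z_-\in H$ and $x+Z_-+Z_+\in Q^*$, then $\theta\cdot Z_+\leq2a$ and one of $|Z_\pm|$ is at least $s/4$. By (\ref{green}) and Lemma \ref{spread},
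\begin{equation}\label{Gup}
G(x,Q^*)\leq2\ep\,\Vd(x_1)\Ua(2a)\leq4\ep\,\Vd(x_1)\Ua(a).
\end{equation}
Now let $z\in Q$. If $z+Z_-\in H$, $\theta\cdot Z_+\leq a$ and both $|Z_\pm|$ are less than $s/4$, then $z+Z_-+Z_+\in Q^*$. The same two results give
\begin{equation}\label{Glow}
G(z,Q^*)\geq(1-\ep)^2\,\Vd(z_1)\Ua(a)\geq\tfrac14\Vd(z_1)\Ua(a).
\end{equation}
Let $T$ be the time of the first visit to $Q$. Let $\mathcal E$ be the event that $T\leq\zeta$ and $S$ stays in $H$ up to time $T$. By the strong Markov property, the probability in the lemma equals $E_x[\Vd(\theta\cdot S_T);\mathcal E]$, and
$$G(x,Q^*)\geq E_x[G(S_T,Q^*);\mathcal E].$$
We insert (\ref{Gup}) and (\ref{Glow}) and cancel $\Ua(a)$.
\end{proof}

Let $L_0=0,L_1,\ldots,L_N$ be the positions of $S$, started at the origin, at the successive strict minima of its first coordinate. This is a killed walk with step law $f_-$, and $L_N$ has law $\cV$. Put
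$$\Theta(B)=P[L_0,\ldots,L_N\in B].$$
Clearly $\pi_x(D)\leq\Theta(D-x)$.

\begin{lemma}\label{outer}
Let $0<a\leq\infty$, and let $B\subset B'\subset\{y_1\geq-a\}$ be Borel sets with $0\in B$. If $|y|\geq s$ on $B'\setminus B$, then
$$\Theta(B')\leq e^{Cm(a,s)}\,\Theta(B).$$
\end{lemma}

\begin{proof}
Write $m=m(a,s)$, and put $g(y)=e^{y_1/a}w_s(y)$ for $y_1\leq0$. Let $\langle\cdot\rangle$ denote the mean over $|\xi|\leq1/s$. By the definition of $k_a$ and by (\ref{W}),
\begin{align*}
\int g(y+z)f_-(dz)-g(y)&=e^{y_1/a}\,k_a(0)\big\langle\re\big(e^{i\xi\cdot y}W(\xi)\big)-1\big\rangle\\
&\leq k_a(0)\,(e^{2m}-1).
\end{align*}
Let $T$ be the first $n\leq N$ with $L_n\notin B$. If there is none, put $T=N+1$ and $g(L_T)=0$. Each step kills $L$ with probability $\kappa_-$, so $\Theta(B)=\kappa_-ET$. Since $g(0)=0$, Dynkin's formula and (\ref{lap}) give
$$Eg(L_T)\leq\frac{k_a(0)}{\kappa_-}(e^{2m}-1)\,\Theta(B)\leq\frac{e\,(e^{2m}-1)}{\Vd(a)}\,\Theta(B).$$
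On the event $\{T\leq N,\ L_T\in B'\}$ we have $g(L_T)\geq c_0/e$. From such a position, $L$ remains in $B'$ with probability at most $\Vd(a)$. Hence
$$\Theta(B')-\Theta(B)\leq\frac{e^2}{c_0}(e^{2m}-1)\,\Theta(B).$$
To finish, use $1+\lambda(e^u-1)\leq e^{\lambda u}$ for $\lambda\geq1$ and $u\geq0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Observe $X$ at time $0$ and at those points of an independent Poisson process of rate $n$ which precede $\eq$. This gives a killed walk with
$$p=\int_0^\infty ne^{-(n+q)t}P[X_t\in\cdot\,]\,dt,\qquad
\mu_p=\int_0^\infty(1-e^{-nt})e^{-qt}P[X_t\in\cdot\,]\,\frac{dt}t.$$
Since $\mu_p\leq\mu$, the two lemmas hold with the function $m$ of (\ref{m}), whatever $n$ is. We may take the sets of Poisson points increasing in $n$, so that their union is dense. By right continuity, for closed $F$,
\begin{equation}\label{lim}
\pi_x(F)\ \downarrow\ P_x[X_t\in F\mbox{ for all }t<\eq]\qquad(n\to\infty).
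\end{equation}
In particular $\Vd(a)\downarrow V_q^\theta(a)$, and $V_q^\theta$ is subadditive.

(i) Let $H'=\{y_1\geq\de/2\}$ and $I=\{k\geq0:\phi(r_k)\geq\de/2\}$. Let $F$ be the closed set obtained by removing from $H'$ the open sets
$$Q_\infty=\{|y-x|>r/2\},\qquad Q_k=\{y_1<\de/2+\phi(r_k),\ |y-x|>r_k/4\}\quad(k\in I).$$
We claim that $F\subset D$. A point $y\in F$ has $0<|y|\leq r$, so $r_k/2<|y|\leq r_k$ for some $k\geq0$. If $y\notin D$, then
$$\de/2\leq y_1\leq\phi(r_k)\leq r_k/8.$$
This gives $k\in I$ and $|y-x|>r_k/2-\de\geq r_k/4$. Thus $y\in Q_k$, a contradiction.

Apply Lemma \ref{inner} in the half-space $H'$, in which $x$ has height $\de/2$. We take $a=\infty$ for $Q_\infty$ and $a=\phi(r_k)$ for $Q_k$. With (\ref{doub}) this yields $\pi_x(F)\geq(1-C_0\Sigma)\Vd(\de/2)$, and (i) follows from (\ref{lim}).

(ii) We may assume $x\in D$. Let $J$ be the least $k\geq0$ with $\phi(r_k)\leq\de$. Then $\de\leq r_J/4$. For $J=0$ this is assumed, and for $J\geq1$ it follows from $\de<\phi(r_{J-1})\leq r_{J-1}/8$. Put
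$$B_{-1}=D-x,\qquad B_k=\{y-x:\ y\in D,\ |y|<r_k\}\quad(0\leq k\leq J).$$
All these sets contain the origin, and the points of $B_{k-1}\setminus B_k$ have norm at least $r_k/2$. Moreover $B_k\subset\{y_1\geq-2\phi(r_k)\}$ for $0\leq k<J$, and $B_J\subset\{y_1\geq-2\de\}$. Apply Lemma \ref{outer} to each pair $B_k\subset B_{k-1}$, with $a=\infty$ when $k=0$. Using (\ref{doub}) we obtain
$$P_x[\tau_D>\eq]\leq\pi_x(D)\leq\Theta(B_{-1})\leq e^{C_0\Sigma}\,\Theta(B_J)\leq e^{C_0\Sigma}\,\Vd(2\de).$$
Now let $n\to\infty$.\qed

\section{Proof of Theorem \ref{thm1} and Proposition \ref{prop1}}

Constants may now also depend on $\La$ and $\al$. Let $Y_t=\theta\cdot X_t$, and let
$$h_\theta(r)=\frac{\theta\cdot A\theta}{r^2}+\int\Big(1\wedge\frac{y_1^2}{r^2}\Big)\nu(dy)\ \leq\ h(r).$$
We use the concentration inequality for infinitely divisible laws \cite[Chapter III]{P}:
\begin{equation}\label{conc}
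\sup_zP[\,|Y_t-z|\leq a\,]\leq C\,\big(t\,h_\theta(a)\big)^{-1/2}.
\end{equation}
If $X$ is symmetric, removing the jumps longer than $r$ leaves a square integrable martingale. This gives
\begin{equation}\label{small}
E\Big[1\wedge\frac{|X_t|^2}{r^2}\Big]\leq t\,h(r),\qquad P\Big[\sup_{u\leq t}|X_u|\geq r\Big]\leq t\,h(r),
\end{equation}
and likewise for $Y$ with $h_\theta$. We also use the identity
$$e^{-|u|/a}=\int\cos(\eta u)\,\gamma_a(\eta)\,d\eta,\qquad\gamma_a(\eta)=\frac a{\pi(1+a^2\eta^2)}.$$
The main task is to prove that, uniformly in $\theta$ and $q$,
\begin{equation}\label{key}
h_\theta\geq c\,h\qquad\mbox{and}\qquad m(a,s)\leq C\chi(a/s)\quad(0<a\leq s).
\end{equation}

\vskip2mm
\noindent{\bf 4.1. Cases (C1) and (C2).}
\vskip2mm

Condition (C1) implies (C2) with $\La=d$, so we treat (C2). We need the following inequality \cite{BC}: if independent real random variables have densities bounded by $M_1,\ldots,M_n$, then their sum has a density bounded by
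\begin{equation}\label{dens}
C\,\big(M_1^{-2}+\cdots+M_n^{-2}\big)^{-1/2},
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{C2}
If $X$ is symmetric and satisfies {\rm (C2)}, then (\ref{key}) holds.
\end{lemma}

\begin{proof}
The measures $\nu$ and $\bar\nu$ have the same radial part. Hence, given the length of a jump, its direction has density at most $\La$ with respect to the uniform law on the sphere. In particular there is $c>0$ such that the $\theta$-component of the direction exceeds $c$ in modulus with probability at least $1/2$. Together with the assumption on $A$, this gives $h_\theta\geq c\,h$.

We estimate separately the contributions of $y_1$ and of $y'$ to (\ref{m}). By (\ref{conc}) and (\ref{small}), with $\beta=t\,h_\theta(a)$,
$$E\big[e^{-|Y_t|/a}\,Y_t^2/s^2\big]\leq C(a/s)^2\min\{\beta,\beta^{-1/2}\}.$$
The integral of this against $dt/t$ is at most $C(a/s)^2$. For $y'$ we use (\ref{w}) in the hyperplane $\theta^\perp$. It then suffices to prove that for $\xi\perp\theta$ with $|\xi|\leq1/s$,
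\begin{equation}\label{tan}
E\big[e^{-|Y_t|/a}(1-\cos\xi\cdot X_t)\big]\leq C\,\frac as\,\min\big\{(th(s))^{1/2},(th(s))^{-1/2}\big\}.
\end{equation}

Let $\Delta_1,\Delta_2,\ldots$ be the jumps of $X$ in $[0,t]$, with lengths $\rho_1\geq\rho_2\geq\cdots$. Ties are ordered by time, and a finite list is completed with zeros. Put
$$\Pi=e^{-t\,\xi\cdot A\xi/2}\prod_i\cos(\xi\cdot\Delta_i).$$
Since $\psi$ is real, convexity and the exponential formula for Poisson processes give
\begin{align*}
E[\cos(\eta Y_t)\cos(\xi\cdot X_t)]&=\tfrac12\big(e^{-t\psi(\eta\theta+\xi)}+e^{-t\psi(\eta\theta-\xi)}\big)\\
&\geq e^{-t[\psi(\eta\theta+\xi)+\psi(\eta\theta-\xi)]/2}=E[\cos(\eta Y_t)\,\Pi].
\end{align*}
Integrating against $\gamma_a$, we see that the left side of (\ref{tan}) is at most $E[e^{-|Y_t|/a}(1-\Pi)]$. Put
$$\sigma^2=t\tr A+\sum_{i\geq3}\rho_i^2,\qquad\Xi=\frac{t\tr A}{s^2}+\sum_{i\geq1}\Big(1\wedge\frac{\rho_i^2}{s^2}\Big).$$
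For numbers $b_i\in[-1,1]$ one has $1-\prod b_i\leq2\wedge\sum(1-b_i)$. Since $\xi\cdot\Delta_i=\xi\cdot\Delta_i'$, it follows that
\begin{equation}\label{Pi}
\tfrac12(1-\Pi)\leq\Big(1\wedge\frac{|\Delta_1'|^2}{s^2}\Big)+\Big(1\wedge\frac{|\Delta_2'|^2}{s^2}\Big)+\Big(1\wedge\frac{\sigma^2}{s^2}\Big).
\end{equation}

Let $E'$ denote expectation given all the lengths $\rho_i$. Conditionally, $Y_t$ is the sum of its Gaussian part and the independent symmetric variables $\theta\cdot\Delta_i$. If $\rho_i>0$, the density of $\theta\cdot\Delta_i$ at $u\in(-\rho_i,\rho_i)$ is at most $C(\rho_i^2-u^2)^{-1/2}$. On $\{\theta\cdot\Delta_i=u\}$ this bound equals $C/|\Delta_i'|$. Integrating over $\theta\cdot\Delta_i$ first, we get
\begin{equation}\label{one}
E'\Big[e^{-|Y_t|/a}\Big(1\wedge\frac{|\Delta_i'|^2}{s^2}\Big)\Big]\leq C\,\frac as\Big(1\wedge\frac{\rho_i}s\Big).
\end{equation}
The same density has $L^{3/2}$ norm at most $C\rho_i^{-1/3}$. By Young's inequality, if $\rho_{3j}>0$ then $\theta\cdot(\Delta_{3j-2}+\Delta_{3j-1}+\Delta_{3j})$ has density at most $C/\rho_{3j}$. We have $\sum_j\rho_{3j}^2\geq\frac13\sum_{i\geq3}\rho_i^2$, and the Gaussian part has variance at least $t\tr A/\La$. So (\ref{dens}) gives
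\begin{equation}\label{all}
E'e^{-|Y_t|/a}\leq Ca/\sigma.
\end{equation}

By (\ref{Pi}) to (\ref{all}), $E'[e^{-|Y_t|/a}(1-\Pi)]\leq C(a/s)(1\wedge\Xi^{1/2})$. If $\Xi\geq4$, then $\sigma^2/s^2\geq\Xi-2\geq\Xi/2$, and (\ref{all}) alone gives the bound $C(a/s)\Xi^{-1/2}$. In all cases
$$E'\big[e^{-|Y_t|/a}(1-\Pi)\big]\leq C\,\frac as\,\min\{\Xi^{1/2},\Xi^{-1/2}\}.$$
Finally $E\Xi=th(s)$ and ${\rm Var}\,\Xi\leq th(s)$. Thus (\ref{tan}) follows from Jensen's inequality when $th(s)\leq1$, and from Chebyshev's inequality otherwise.
\end{proof}

\vskip2mm
\noindent{\bf 4.2. Case (C3).}
\vskip2mm

By (\ref{w}) and the inequality $1-\re e^{-t\psi}\leq t|\psi|$, every L\'evy process satisfies
\begin{equation}\label{star}
h(s)\leq C\psi^*(1/s),\qquad E\big[1\wedge|X_t|^2/s^2\big]\leq Ct\,\psi^*(1/s).
\end{equation}

\begin{lemma}\label{C3}
If $X$, symmetric or not, satisfies {\rm (C3)}, then (\ref{key}) holds.
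\end{lemma}

\begin{proof}
The first assertion follows from (\ref{star}) and
$$\psi^*(1/s)\leq\La\re\psi(\theta/s)\leq2\La h_\theta(s).$$
For the second, write $X_t$ as the sum of its increments over the two halves of $[0,t]$. Bound $1\wedge|X_t|^2/s^2$ by twice the sum of the corresponding terms for the two halves. In each term, use the other half to estimate the factor $e^{-|Y_t|/a}$. This gives
\begin{align*}
E\Big[e^{-|Y_t|/a}\Big(1\wedge\frac{|X_t|^2}{s^2}\Big)\Big]
&\leq4E\Big[1\wedge\frac{|X_{t/2}|^2}{s^2}\Big]\,\sup_zEe^{-|Y_{t/2}+z|/a}\\
&\leq C\big(1-e^{-t\psi^*(1/s)}\big)\int e^{-t\re\psi(\eta\theta)/2}\gamma_a(\eta)\,d\eta.
\end{align*}
By Frullani's integral,
$$m(a,s)\leq C\int\log\Big(1+\frac{2\psi^*(1/s)}{\re\psi(\eta\theta)}\Big)\gamma_a(\eta)\,d\eta.$$
Put $v=s|\eta|$. If $v\geq1$, the ratio $\psi^*(1/s)/\re\psi(\eta\theta)$ is at most $\La v^{-\al}$. If $v\leq1$ it is at most $4\La v^{-2}$, because $|\psi|^{1/2}$ is subadditive. With $\ep=a/s$ we conclude that
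$$m(a,s)\leq C\ep+C\int_1^\infty\frac{\ep\,v^{-\al}}{1+\ep^2v^2}\,dv\leq C\chi(\ep).$$
\end{proof}

\vskip2mm
\noindent{\bf 4.3. Completion of the proofs.}
\vskip2mm

The following half-space estimate is essentially known \cite{KMR,BGR}. We include a proof, which also covers compound Poisson processes.

\begin{lemma}\label{half}
If $X$ is symmetric, then $V_q^\theta(a)\asymp(1+h_\theta(a)/q)^{-1/2}$, with absolute constants.
\end{lemma}

\begin{proof}
Consider the walks used in the proof of Theorem \ref{thm2}. By (\ref{baxter}) and symmetry,
$$\frac{\kappa_-}{k_a(0)}=\exp\Big\{-\frac12\int(1-e^{-|y_1|/a})\mu_p(dy)\Big\}.$$
Letting $n\to\infty$ in (\ref{lap}) we get $V_q^\theta(a)\asymp e^{-I/2}$, where
$$I=\int_0^\infty e^{-qt}\big(1-Ee^{-|Y_t|/a}\big)\frac{dt}t.$$
With $\beta=t\,h_\theta(a)$, (\ref{conc}) and (\ref{small}) show that
$$|Ee^{-|Y_t|/a}-e^{-\beta}|\leq C\min\{\beta^{1/2},\beta^{-1/2}\}.$$
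Hence $I$ differs from $\log(1+h_\theta(a)/q)$ by a bounded amount.
\end{proof}

From here on constants may also depend on $\om$. Let $x\in D$, take $z$ and $\theta$ from (\ref{geo}), and move the origin to $z$. We apply Theorem \ref{thm2} with $r=\ep_0R$ and $\phi(s)=s\,\om(s/R)$. By (\ref{dini}) and (\ref{key}) we can fix $\ep_0\leq1/2$ so that $\om(\ep_0)\leq1/8$ and
\begin{equation}\label{sum}
\sum_{k\geq0}m(2\phi(r_k),r_k)\leq C\int_0^{2\ep_0}\chi(\om(u))\frac{du}u\leq\frac1{4C_0}.
\end{equation}

\noindent{\bf Proof of Proposition \ref{prop1}.}
By (\ref{star}), $m(\infty,r)\leq C\psi^*(1/r)/q\leq C'\psi^*(1/R)/q$. Hence $C_0\Sigma\leq1/2$ if $K$ is large. For $\de(x)\leq r/4$ the assertion follows from Theorem \ref{thm2} and the subadditivity of $V_q^\theta$.\qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{thm1}.}
Write $v=V(\de(x))$ and $\tau=\tau_D$. We first show that, for a sufficiently large constant $K$,
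\begin{equation}\label{expo}
P_x[\tau>\eq]\asymp1\wedge v\sqrt q\qquad(x\in D,\ q\geq Kh(R)).
\end{equation}
By (\ref{small}), $m(\infty,r)\leq h(r)/q\leq\ep_0^{-2}/K$, so that $C_0\Sigma\leq1/2$ by (\ref{sum}). If $\de(x)\leq r/4$, then (\ref{expo}) follows from Theorem \ref{thm2}, Lemma \ref{half} and $h_\theta\asymp h$. If $\de(x)>r/4$, then (\ref{small}) gives
$$P_x[\tau\leq\eq]\leq h(\de(x))/q\leq16\ep_0^{-2}/K\leq1/2,$$
and both sides of (\ref{expo}) lie in $[\frac12,1]$.

Put $t_1=1/(Kh(R))$. For $t\leq t_1$ take $q=1/t$. Since $P_x[\tau>\eq]\geq(1-e^{-1})P_x[\tau>t]$, we get
\begin{equation}\label{upper}
P_x[\tau>t]\leq C\big(1\wedge v/\sqrt t\big)\qquad(t\leq t_1).
\end{equation}
Next let $0<\ep<1$, $t\leq\ep t_1$ and $q=\ep/t$. By (\ref{expo}) and (\ref{upper}),
\begin{align*}
c\sqrt\ep\,\big(1\wedge v/\sqrt t\big)\leq P_x[\tau>\eq]&\leq P_x[\tau>t]+q\int_0^tP_x[\tau>u]\,du\\
&\leq P_x[\tau>t]+2C\ep\,\big(1\wedge v/\sqrt t\big).
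\end{align*}
Fixing $\ep$ small enough, we obtain (\ref{surv}) for $t\leq t_0:=\ep t_1$.

Finally let ${\rm diam}\,D\leq MR$. Then $t_0\asymp V(R)^2$ and $v\leq MV(R)$, so
$$E_x\tau\geq t_0P_x[\tau>t_0]\geq c\,vV(R).$$
By (\ref{conc}), $\sup_yP_y[\tau>t]\leq1/2$ when $t$ is a large multiple of $V(MR)^2$. The Markov property then gives $\sup_yE_y\tau\leq CV(R)^2$. Using (\ref{upper}) once more,
$$E_x\tau\leq\int_0^{t_0}P_x[\tau>u]\,du+P_x[\tau>t_0]\sup_yE_y\tau\leq C\,vV(R).$$
This proves (\ref{mean}).\qed

\section{Appendix}

(A) {\it Proof of (\ref{green}) and (\ref{baxter}).} Split a path $S_0=0,\ldots,S_k$ at the first time $j$ at which its first coordinate is minimal. Then $j$ is zero or a strict descending ladder epoch. Reversing the order of the last $k-j$ steps turns the condition on them into the condition that $k-j$ is zero or a weak ascending ladder epoch. Summed over $j$ and $k$, the distribution of $(S_j,S_k-S_j)$ is therefore the product of $\sum_nf_-^{*n}$ and $\sum_nf_+^{*n}$.

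Multiplication by $1-|p|$ gives the law of this pair for $k=\zeta$. Being a probability measure, it equals $\cV\otimes\cU$, and (\ref{green}) follows. The same decomposition gives $1-\hat p=(1-\hat f_-)(1-\hat f_+)$ for the Fourier transforms. All three factors have positive real part, so their principal logarithms add. Thus $\mu_p$ is the sum of the two series in (\ref{baxter}). These are carried by $H^c$ and $H$ respectively, which proves (\ref{baxter}).

\vskip2mm
(B) {\it An isotropic process that violates {\rm (H)}.} Let $d=2$ and $A=0$. Let $\nu$ be the sum of $|y|^{-2}1_{\{|y|<1\}}dy$ and the uniform probability measure on the unit circle. Then $h(\ep)\asymp\log(1/\ep)$ for small $\ep$, and $V_0\asymp V$ by \cite{BGR}.

Put $\mu_0(du)=\int_0^\infty P[Y_t\in du]\,t^{-1}dt$ on $(0,\infty)$. Differentiating Fristedt's formula for the Laplace exponent of the ladder height process \cite[Corollary VI.10]{Be} gives
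$$u\,V_0(du)=\big(u\,\mu_0(du)\big)*V_0.$$
Let $t\leq c/h(\ep)$. With probability at least $c\,t\sqrt\ep$, exactly one jump of length one occurs before time $t$, its $\theta$-component lies in $[1-\ep,1]$, and the rest of $Y_t$ is at most $\ep$ in modulus. Here we have used (\ref{small}). Hence $\mu_0([1-2\ep,1+\ep])\geq c\sqrt\ep/h(\ep)$, and so
$$V_0([1-2\ep,1+2\ep])\geq c\,\sqrt\ep\,\big(\log(1/\ep)\big)^{-3/2}.$$
Thus $V_0$ is not Lipschitz continuous near $1$. Condition (H), applied at any $x\in(\frac12,\frac34)$ with $V_0'(x)<\infty$, would force it to be so.

\begin{thebibliography}{99}

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, A counterexample to the Hopf--Oleinik lemma (elliptic case), Anal. PDE {\bf 9} (2016), 439--458.

\bibitem{Be} J. Bertoin, L\'evy Processes, Cambridge Univ. Press, Cambridge, 1996.

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, Bounds on the maximum of the density for sums of independent random variables, J. Math. Sci. {\bf 199} (2014), 100--106.

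\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes, Probab. Theory Related Fields {\bf 162} (2015), 155--198.

\bibitem{Bu} K. Burdzy, Brownian excursions from hyperplanes and smooth surfaces, Trans. Amer. Math. Soc. {\bf 295} (1986), 35--57.

\bibitem{CKK} S. Cho, J. Kang and P. Kim, Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps, J. London Math. Soc. {\bf 104} (2021), 823--864.

\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra and E. Valdinoci, Non-symmetric stable operators: regularity theory and integration by parts, Adv. Math. {\bf 401} (2022).

\bibitem{Ge} R. K. Getoor, First passage times for symmetric stable processes in space, Trans. Amer. Math. Soc. {\bf 101} (1961), 75--90.

\bibitem{GS} P. Greenwood and M. Shaked, Fluctuations of random walk in $R^d$ and storage systems, Adv. Appl. Probab. {\bf 9} (1977), 566--587.

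\bibitem{Gru} F. Grube, Boundary regularity and Hopf lemma for nondegenerate stable operators, arXiv preprint, 2024.

\bibitem{Grz} T. Grzywny, First exit times from a bounded interval for L\'evy processes, arXiv:1911.05022.

\bibitem{GR} T. Grzywny and M. Ryznar, Potential theory of one-dimensional geometric stable processes, Colloq. Math. {\bf 129} (2012), 7--40.

\bibitem{HLS} V. Hern\'andez-Santamar\'ia, L. F. L\'opez R\'ios and A. Salda\~na, Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian, Discrete Contin. Dyn. Syst. {\bf 45} (2025).

\bibitem{KKLL} M. Kim, P. Kim, J. Lee and K.-A. Lee, Boundary regularity for nonlocal operators with kernels of variable orders, J. Funct. Anal. {\bf 277} (2019), 279--332.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Minimal thinness for subordinate Brownian motion in half-space, Ann. Inst. Fourier {\bf 62} (2012), 1045--1080.

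\bibitem{KMR} M. Kwa\'snicki, J. Ma\l ecki and M. Ryznar, Suprema of L\'evy processes, Ann. Probab. {\bf 41} (2013), 2047--2065.

\bibitem{P} V. V. Petrov, Sums of Independent Random Variables, Springer, Berlin, 1975.

\bibitem{RS} X. Ros-Oton and J. Serra, Regularity theory for general stable operators, J. Differential Equations {\bf 260} (2016), 8675--8715.

\bibitem{RW} X. Ros-Oton and M. Weidner, Optimal regularity for nonlocal elliptic equations and free boundary problems, arXiv preprint, 2024.

\bibitem{S} F. Spitzer, Principles of Random Walk, Van Nostrand, Princeton, 1964.

\bibitem{U} K. Uchiyama, The two-sided exit problem for a random walk on $\mathbb Z$ with infinite variance I, arXiv preprint, 2019.

\bibitem{W} K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations, Math. Scand. {\bf 21} (1967), 17--37.

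\end{thebibliography}
\end{document}
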